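\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Card}{Card}

\title{The irreducibility of special subvarieties with long critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the loci of polynomials of degree $d\ge3$ on which some critical points, possibly all but one, are strictly preperiodic with prescribed orbits. We show that such a locus is irreducible as soon as the preperiods are large compared with the periods. In this range, special curves in the moduli space of polynomials are therefore classified by their dynamical graphs, as Favre and Gauthier asked.
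\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the classification of the special subvarieties of the moduli space of complex polynomials of degree $d$.

A polynomial is post-critically finite (PCF) when each of its critical points is preperiodic, and a subvariety is special when its PCF points are Zariski dense. Baker and DeMarco \cite{BD} conjectured that special subvarieties are accounted for by relations between critical orbits. This dynamical Andr\'e--Oort conjecture was proved for curves of polynomials by Favre and Gauthier \cite{FG}. Ji and Xie then proved it for curves of rational maps \cite{JX1}, and very recently in all dimensions \cite{JX}.

These theorems present a special subvariety as one irreducible component of a locus cut out by orbit relations. They do not say how many components the locus has, so they do not yet give a list of the special subvarieties. Favre and Gauthier began to draw up such a list in \cite[Chapter 8]{FG}. They encode the relations by a dynamical graph $\Gamma$, attach a possibly reducible special curve $C(\Gamma)$ to a large class of graphs, and ask whether this curve is irreducible \cite[\S8.8, (Q3)]{FG}. We give a positive answer, in every degree, when one critical point is free and the others take a long time to reach their cycles.

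\medskip
\paragraph*{\textbf{Loci with prescribed critical orbits}}
Let $\cP$ be the space of monic centered polynomials of degree $d$ with marked critical points $c_0,\dots,c_{d-2}$. It is an affine space of dimension $d-1$.

A {\sc core} is a finite set $\Gamma_0$ with a self-map $\pi$ and with vertices $b_1,\dots,b_k$, not necessarily distinct, whose orbits cover $\Gamma_0$. Given $m=(m_1,\dots,m_k)$, let $\Gamma(m)$ be the graph obtained by attaching to $\Gamma_0$ the $k$ {\sc chains}
\[
z_{j,0}\longmapsto z_{j,1}\longmapsto\cdots\longmapsto z_{j,m_j}=b_j ,\qquad 1\le j\le k,
\]
where all the vertices $z_{j,i}$ with $i<m_j$ are new. For $\Gamma=\Gamma(m)$, let $V(\Gamma)$ be the set of $P\in\cP$ for which there is an injective map $x_P\colon\Gamma\to\C$ with
\[
x_P(z_{j,0})=c_j\quad(1\le j\le k)\qquad\text{and}\qquad x_P\circ\pi=P\circ x_P .
\]
This set is locally closed and defined over $\Q$.

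\begin{mainthm}\label{thm:main}
Let $d\ge3$ and $1\le k\le d-2$. For every core there exists an integer $M$ such that $V(\Gamma(m))$ is non-empty, of codimension $k$ and irreducible over $\C$ whenever $m_1,\dots,m_k\ge M$.
\end{mainthm}

The basic example is a core made of $k$ cycles of periods $n_1,\dots,n_k$. Then $V(\Gamma(m))$ is the locus where $c_1,\dots,c_k$ have disjoint orbits and $c_j$ has preperiod $m_j$ and period $n_j$. The periods are arbitrary and may coincide. A general core also allows critical orbits to merge.

\medskip
\paragraph*{\textbf{Special curves and dynamical graphs}}
The case of curves, $k=d-2$, is the essential one. Let $\widehat\Gamma(m)$ be the disjoint union of $\Gamma(m)$ and of a half-line representing the orbit of $c_0$. It is a special critically marked dynamical graph in the sense of \cite[\S8.3]{FG}.

\begin{maincor}\label{cor:curves}
Let $k=d-2$ and $m_1,\dots,m_k\ge M$. The moduli space of critically marked polynomials contains exactly one irreducible curve with dynamical graph $\widehat\Gamma(m)$. This curve is special and is defined over $\Q$.
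\end{maincor}

\medskip
\paragraph*{\textbf{Earlier irreducibility results}}
Questions of this kind go back to Milnor \cite{Mi}, who asked whether the curve of cubic polynomials with a critical point of period $n$ is irreducible. Arfeux and Kiwi \cite{AK} proved that it is. For a strictly preperiodic critical point of a cubic polynomial, irreducibility was obtained by arithmetic methods for period $1$ by Buff, Epstein and Koch \cite{BEK}, and for period $2$ by Patra \cite{Pa1}. See also \cite{Pa2} for period $1$ in prime degree. These works all deal with a single relation, whereas a special curve of degree $d$ polynomials requires $d-2$ of them.

The related problem of marking periodic points in the family $z^d+c$ was solved by Bousch \cite{Bo}, Lau and Schleicher \cite{LS}, and Morton \cite{Mo}. We use their theorem.

\medskip
\paragraph*{\textbf{Outline of the proof}}
The proof has an arithmetic half and a combinatorial half.

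We first show that every component of the curve $V(\Gamma(m))$ has a Galois conjugate passing through a small open set, which we fix in advance independently of $m$. This rests on the equidistribution of PCF points \cite{FG15,Yu}. The genericity needed for equidistribution comes from the theorem of Ji and Xie, and this is our only use of the preprint \cite{JX}. We treat two components at once, and so obtain irreducibility over $\C$ rather than over $\Q$.

The open set controls the two ends of each chain but says nothing about the long stretch in between. In the second half we rewrite that stretch one base $d$ digit at a time. The free critical point escapes, turns around the Julia set, and comes back to collide with a chosen point of the chain. Changing one symbol by crossing the connectedness locus is an idea that we take from \cite{LS,BT,AK}; see also \cite{BDK}. The new difficulty is that such a collision also moves the earlier points of the chain, critical value included, and marked cycles could then collapse. We prevent this by trapping the image of the critical value behind a pair of rays. This half of the proof works as soon as all $m_j\ge6$ (Theorem \ref{thm:guarded}).

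\medskip
\paragraph*{\textbf{Open questions and perspectives}}
Theorem \ref{thm:main} is not a complete answer to the question of Favre and Gauthier. Here is what it leaves open.
\begin{itemize}
\item[(Q1)] Our bound $M$ is ineffective and depends on the core. Can it be chosen to depend only on $d$? Is any lower bound on the chains needed?
\item[(Q2)] What happens for special curves with several active critical points, or with symmetries?
\item[(Q3)] Does the theorem extend to rational maps? Our combinatorial argument relies on external rays.
\end{itemize}

\section*{Notations}
\begin{itemize}
\item $g_P$ the Green function of $P$, and $G(P)=\max_i g_P(c_i)$, a proper function on $\cP$ by \cite{BH}
\item $\varphi_P$ the B\"ottcher coordinate of $P$
\item $R_P^t(r)$ the point of potential $r$ on the external ray of angle $t\in\R/\Z$, and $R^t_P(0)$ the landing point of this ray
\item $v=P(c_0)$ the free critical value
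\item $I=(0,1/d)$ and $I'=(1/d^2,2/d^2)$
\end{itemize}
A PCF polynomial is \emph{strictly} PCF when no critical point is periodic. All its cycles are then repelling. An angle is \emph{$d$-adic} when it lies in $\Z[1/d]$.

\section{Background on polynomial dynamics}

We collect here the results from the literature on which the proof depends.

\subsection{External rays and critical portraits}
An external ray is \emph{smooth} if it does not run into an iterated preimage of an escaping critical point. A smooth ray of rational angle lands at a preperiodic point whose cycle is repelling or parabolic. Since $P$ is locally injective along this cycle, the angle and the landing point have the same preperiod. When the Julia set is connected, every repelling periodic point is the landing point of at least one ray, and all such rays are periodic with the same period.

If the orbit of a prerepelling point contains no critical point, then this point has a unique holomorphic continuation as a preperiodic point of the nearby polynomials.

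\begin{proposition}[\cite{DH}]\label{prop:rays}
Suppose that the ray of $P$ of rational angle $t$ is smooth and lands at a prerepelling point $z$.
\begin{enumerate}
\item If the orbit of $z$ contains no critical point, then the ray stays smooth for $Q$ near $P$ and lands at the continuation of $z$. The point $R^t_Q(r)$ is holomorphic in $Q$ and continuous in $(Q,r)$ for $r\ge0$.
\item In all cases, if $Q_n\to P$ and the rays of angle $t$ of the $Q_n$ are smooth, then $R^t_{Q_n}(r)\to R^t_P(r)$ locally uniformly in $r\ge0$.
\end{enumerate}
\end{proposition}

The second statement follows from the first by pulling back a periodic ray.

A \emph{leaf over $t$} is a pair of distinct solutions of $ds=t$ in $\R/\Z$, viewed as a chord of the disk. A family of $e$ disjoint chords of this kind cuts the disk into $e+1$ regions. Each region meets the circle in a set whose length is a positive multiple $l/d$ of $1/d$. This set contains $l$ preimages of every angle that is not the image of one of the leaves bounding the region. We shall often use the following consequence.
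\begin{itemize}
\item[$(\ast)$] A family of fewer than $d-1$ unlinked leaves over distinct angles can be enlarged by a leaf over any new angle.
\end{itemize}

A \emph{critical portrait} is a family $\Theta$ of disjoint and unlinked finite sets $\Theta_i\subset\R/\Z$ such that $\Card\Theta_i\ge2$, each $d\Theta_i$ is a single angle, and $\sum_i(\Card\Theta_i-1)=d-1$.

\begin{theorem}[{\cite{BFH}, \cite[Corollary 5.3]{Ki}}]\label{thm:portrait}
Let $\Theta$ be a critical portrait whose angles are strictly preperiodic.
\begin{enumerate}
\item There is a unique monic centered polynomial $P_\Theta$ with connected Julia set for which the rays of each $\Theta_i$ land at a common point $\gamma_i$. It is strictly PCF, and $P_\Theta'(z)=d\prod_i(z-\gamma_i)^{\Card\Theta_i-1}$.
\item Let $\Theta^n$ be portraits made of $d-1$ leaves over distinct angles. Suppose that these leaves converge, and that $\Theta$ is obtained by merging the limit leaves that meet. Let $Q_n$ be monic centered polynomials whose critical points all escape, and for which the two rays of each leaf of $\Theta^n$ terminate at a common critical point. If $G(Q_n)\to0$, then $Q_n\to P_\Theta$.
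\end{enumerate}
\end{theorem}

In the language of \cite{Ki}, the $Q_n$ lie in the visible shift locus, and (2) says that the impression of $\Theta$ is a point.

\subsection{Transversality}

\begin{theorem}[\cite{vS,Le}]\label{thm:transv}
Let $P$ be strictly PCF. Let $\gamma_1,\dots,\gamma_r$ be distinct critical points such that the orbits of the $P(\gamma_i)$ contain no critical point, and let $\xi_i$ be the continuation of $P(\gamma_i)$. On the manifold of monic centered polynomials $Q$ near $P$ with the same critical multiplicities, the $r$ functions $Q(\gamma_i(Q))-\xi_i(Q)$ have independent differentials at $P$.
\end{theorem}

\subsection{The distribution of PCF parameters}
A sequence in an irreducible variety is \emph{generic} when every proper subvariety contains only finitely many of its terms.

\begin{theorem}[\cite{Yu,FG15,DF}]\label{thm:equi}
Let $X$ be a geometrically irreducible variety with an \'etale map to $\cP\times\cP$, both defined over $\Q$. Let $(p_n)$ be a generic sequence in $X(\bar\Q)$ lying above pairs of PCF polynomials, and let $p\in X(\C)$ lie above a pair of strictly PCF polynomials. Then every neighborhood of $p$ contains a Galois conjugate of $p_n$ for all large $n$.
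\end{theorem}

Let us indicate how the three references combine. By \cite{FG15}, the PCF points have height zero for a semi-positive adelic metric on an ample line bundle over a compactification of a finite cover of $\cP$. Take the product of two copies, and pull back to a finite cover that dominates $X$. By \cite{Yu}, the Galois orbits of the lifts of the $p_n$ equidistribute towards the normalized pull-back of $\mu_{\rm bif}\otimes\mu_{\rm bif}$. By \cite{DF}, the support of $\mu_{\rm bif}$ contains all strictly PCF polynomials.

As in \cite{FG}, a polynomial is \emph{integrable} if it is conjugate to a monomial or, up to sign, to a Chebyshev polynomial.

\begin{theorem}[\cite{JX,MS}]\label{thm:JX}
Let $Y$ be an irreducible complex variety and let $N>\dim Y$. Let $F_1,\dots,F_N$ be non-integrable families of polynomials of degree $d$ over $Y$, with marked points $a_1,\dots,a_N$. Suppose that the parameters at which every $a_i$ is preperiodic for $F_i$ are Zariski dense. Then one of the following holds over $\overline{\C(Y)}$:
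\begin{enumerate}
\item some $a_i$ is preperiodic;
\item for some $i\ne j$, an iterate of $(a_i,a_j)$ lies on an irreducible curve $Z$ that is periodic under $(F_i,F_j)$ and dominates both factors.
\end{enumerate}
If $F_i=F_j$ in case (2), then $Z$ is, up to exchanging the factors, the graph of a polynomial commuting with an iterate of $F_i$.
\end{theorem}

Indeed, the geometric rank of $(a_1,\dots,a_N)$ is at most $\dim Y$, so this point lies in a proper preperiodic subvariety by \cite[Theorem 1.4]{JX}. The periodic subvarieties are described in \cite[Proposition 2.21 and Theorem 6.24]{MS}.

\section{Loci attached to dynamical graphs}

This section contains the algebraic part of the argument. We fix a core, and write $\Gamma=\Gamma(m)$ with all $m_j\ge2$.

\subsection{Dimension and PCF points}

\begin{lemma}\label{lem:dim}
An irreducible subvariety of $\cP$ on which $r$ of the marked critical points are preperiodic has codimension at least $r$. Every component of $V(\Gamma)$ has codimension $k$.
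\end{lemma}

\begin{proof}
Give weight $1$ to the $c_i$ and weight $d$ to $P(0)$. The $d-1$ critical values $P(c_i)$ are homogeneous and vanish together only at $z^d$, so they form a regular sequence. For $n>l\ge0$, the leading form of $P^n(c_i)-P^l(c_i)$ is $P(c_i)^{d^{n-1}}$. This proves the first assertion.

For each $j$, consider the first time at which the orbit of $z_{j,0}$ meets itself or the orbit of some $z_{j',0}$ with $j'<j$. This gives $k$ equations on $\cP$, and $V(\Gamma)$ is open in their zero set.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $W$ be a component of $V(\Gamma)$, and let $c$ be a marked critical point other than $c_1,\dots,c_k$. For every large $n$, there is $P\in W$ for which $c_1,\dots,c_k,c$ realize the graph obtained from $\Gamma$ by attaching one more chain, of length $n$, to $b_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dim}, the point $c$ is not preperiodic on all of $W$, and $x_P(b_1)$ is not a critical value for general $P\in W$. By \cite{DF}, the activity locus of $c$ is non-empty. It supports a current with continuous potential, so it is Zariski dense in $W$. Montel's theorem then gives a holomorphic disk in $W$, with center $P_0$, such that $x_{P_0}(b_1)$ is not a critical value of $P_0$, and such that $P_0^l(c)$ is a repelling periodic point $\zeta$ for some $l$, this relation failing to persist on the disk. Let $q$ be the period of $\zeta$.

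The vertex $b_1$ has at most $k+1\le d-1$ preimages in $\Gamma$. So $x_{P_0}(b_1)$ has a preimage $y\notin x_{P_0}(\Gamma)$. For each residue class modulo $q$, choose an iterated preimage of $y$ close to $\zeta$ whose order lies in that class. After shrinking the disk and making a ramified base change, these points move holomorphically. Pull them back repeatedly by the branch of $P^{-q}$ that fixes $\zeta$. For every large $n$ we get a holomorphic function $y_n$ with $P^{n-l-1}(y_n)=y$, and $y_n\to\zeta$ uniformly.

By Hurwitz's theorem, the equation $P^l(c)=y_n$ has a solution near $P_0$ when $n$ is large. For this solution, the orbit of $c$ first enters $x_P(\Gamma)$ at time $n$, and it does so at $x_P(b_1)$.
\end{proof}

\subsection{Marking preperiodic points}
Let $(\Delta,\pi)$ be a finite set with a self-map. Let $S_\Delta$ be the variety of pairs $(P,x)$, where $P\in\cP$ and $x\colon\Delta\to\C$ is an equivariant injection whose image contains no critical point and no cycle of multiplier $1$. It is defined over $\Q$ and \'etale over $\cP$.

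\begin{proposition}\label{prop:marking}
If $S_\Delta$ is non-empty, then it is irreducible over $\C$.
\end{proposition}

\begin{proof}
Let $N$ be a common multiple of the periods in $\Delta$. Let $T_l$ be the set of roots of $P^{l+N}-P^l$ for a general $P$, and let $\Aut(T_l)$ be the group of its permutations that commute with $P$. This group is transitive on the equivariant injections $\Delta\to T_l$. It is therefore enough to show that the monodromy group of $T_l$ over $\cP$ is all of $\Aut(T_l)$. For $l=0$ this already holds over the line of unicritical polynomials, by \cite[\S12]{LS} or \cite{Mo}; see also \cite[\S5]{Go}.

Assume the statement for $l$. A point $b\in T_l$ of preperiod $l$ has $e$ non-periodic preimages, where $e=d-1$ if $l=0$ and $e=d$ otherwise. The kernel of $\Aut(T_{l+1})\to\Aut(T_l)$ is a product of symmetric groups $\mathfrak S_e$, one for each such $b$. By induction the monodromy is transitive on those $b$ with a given period $n$. So it suffices to obtain one of these factors for each $n$ dividing $N$.

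By \cite{FKKPS}, a finite dynamical graph with local degrees is realized by a PCF polynomial, provided that it has $d-1$ critical points and that no vertex has more than $d$ preimages, both counted with multiplicity. Hence there is a strictly PCF polynomial $P_0$ with a critical point $\gamma$ of local degree $e$ whose image $b$ has preperiod $l$ and period $n$. When $l=0$ we take the remaining critical point to have preperiod $3$. Near $P_0$, all points of $T_{l+1}$ move holomorphically, except for the $e$ preimages of $b$ close to $\gamma$.

By Theorem \ref{thm:transv}, the hypersurface $\{P(z)=b(P)\}$ is smooth at $(P_0,\gamma)$. So the local monodromy is transitive on these $e$ points. It is generated by small loops around general points of the branch locus. At such a point only one marked critical point is preperiodic, by Lemma \ref{lem:dim}, so each of these loops acts trivially or by a transposition. A transitive group generated by transpositions is the full symmetric group.
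\end{proof}

\subsection{Genericity of the components}
In this subsection $k=d-2$. The components of $V(\Gamma)$ are then curves, and they contain infinitely many PCF points by Lemma \ref{lem:extend}.

\begin{proposition}\label{prop:generic}
Let $m^n$ be a sequence with $\min_jm^n_j\to\infty$, and let $W_n,W_n'$ be components of $V(\Gamma(m^n))$. Then no proper subvariety of $\cP\times\cP$ contains $W_n\times W_n'$ for infinitely many $n$.
\end{proposition}

We rely on the following lemma. Recall from \cite[\S3.1]{FG} that a symmetry of a monic centered polynomial is a root of unity $\zeta$ such that $P(\zeta z)=\zeta^dP(z)$.

\begin{lemma}\label{lem:nosym}
Let $P\in V(\Gamma)$, and suppose that $c_0$ is not preperiodic. Then $P$ is indecomposable and has no non-trivial symmetry.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Suppose otherwise, and choose a proper subvariety $Y$ that is minimal among those containing infinitely many $W_n\times W_n'$. It is irreducible. After extraction it contains all these surfaces, and each of its proper subvarieties contains only finitely many of them. Pairs of PCF polynomials are thus Zariski dense in $Y$. Write $(P,P')$ for the two families over $Y$. They are not integrable, and Theorem \ref{thm:JX} applies to their $2d-2$ marked critical points.

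Suppose first that it produces a periodic curve for $(P,P')$. Then the two polynomials are intertwined at every point of a dense open subset of $Y$, and so they have the same Lyapunov exponent \cite[\S3.5]{FG}. This open subset meets $W_n\times W_n'$ for large $n$. It follows that the Lyapunov exponent $\log d+g_P(c_0)$ is constant on the curve $W_n$, which contradicts the properness of $G$.

Otherwise, up to exchanging $P$ and $P'$, we get over $\overline{\C(Y)}$ either a preperiodic critical point or a relation $P^l(c_i)=h(P^l(c_j))$, where $i\neq j$ and $h$ commutes with an iterate of $P$. By Lemma \ref{lem:nosym}, the generic polynomial $P$ is indecomposable and has no symmetry. The theorem of Schmidt and Steinmetz \cite{SS} on polynomials sharing a Julia set then shows that $h$ is an iterate of $P$, possibly the identity. In both cases an identity $P^{l}(c_i)=P^{l'}(c_j)$ with $(l,i)\ne(l',j)$ holds on $Y$. But no such identity holds on $W_n$ once all the chains are longer than $l$ and $l'$.
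\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nosym}]
The polynomial $P$ has $d-1$ distinct critical values. A composition of polynomials of degrees $d_1,d_2\ge2$ has at most $d_1+d_2-2<d_1d_2-1$, so $P$ is indecomposable.

A symmetry $\zeta\neq1$ permutes the critical points and preserves preperiodicity. It therefore fixes $c_0$, so that $c_0=0$. As $0$ is not a fixed point, we get $\zeta^d=1$. Then $c_1$ and $\zeta c_1$ are distinct critical points with the same image, a contradiction.
\end{proof}

\section{Moving along a special curve}\label{sec:moves}

Throughout this section $k=d-2$, all $m_j\ge6$, and $V=V(\Gamma)$. We construct points of $V$ from critical portraits, and we show that three operations on portraits do not change the irreducible component.

\subsection{Labelings and framings}\label{sec:label}
Let $\Gamma^*$ be $\Gamma$ with the vertices $z_{j,0}$ removed. A choice of digits $\eps\colon\Gamma^*\to\{0,\dots,d-1\}$ defines angles
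\[
\theta(a)=\sum_{n\ge0}\eps(\pi^na)\,d^{-n-1},\qquad\text{so that}\qquad \theta(a)=\frac{\theta(\pi a)+\eps(a)}d .
\]
Let $\Delta\subset\Gamma^*$ consist of the core and of the vertices $z_{j,m_j-i}$ for $i=1,2,3$. As a set with a self-map, it does not depend on $m$. We fix the digits on $\Delta$ once and for all.
\begin{itemize}
\item The core has at most $d-2$ cycles. Give the fixed points distinct digits in $\{1,\dots,d-2\}$. Give the cycles of each period $n\ge2$ distinct words $1\cdots1\kappa$ with $2\le\kappa\le d-1$.
\item Give non-zero digits to the other vertices of the core and to the $z_{j,m_j-1}$, so that vertices with the same image have different digits. This is possible because no vertex has more than $d-1$ preimages.
\item Give the digit $0$ to $z_{j,m_j-2}$ and $z_{j,m_j-3}$.
\end{itemize}

\begin{definition}
A \emph{labeling} is an extension of these digits to $\Gamma^*$ such that $\eps(z_{j,1})=0$ for all $j$. We write $t_j=\theta(z_{j,1})\in I$. A \emph{framing} $\sigma$ is a labeling together with unlinked leaves $\Theta_1,\dots,\Theta_{d-2}$ over $t_1,\dots,t_{d-2}$. A polynomial $P\in\cP$ \emph{carries} $\sigma$ if for each $j\geq1$ the two rays of $\Theta_j$ are smooth and land at $c_j$.
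\end{definition}

For any labeling, the map $\theta$ is injective and equivariant, none of its values is $d$-adic, and it sends the core into $(1/d,1)$. By $(\ast)$, every labeling underlies some framing. If $P$ carries $\sigma$, then taking landing points gives an equivariant map $x_P\colon\Gamma\to\C$ with $x_P(z_{j,0})=c_j$.

The leaves of $\sigma$ cut the disk into $d-1$ regions. One of them, which we denote by $\Omega_\sigma$, has length $2/d$, and the others have length $1/d$. For $t\in I$, let $\Theta_0(t)$ be the set of preimages of $t$ in the closure of $\Omega_\sigma$. It is a leaf, unless $t=t_j$ and $\Theta_j$ bounds $\Omega_\sigma$. In that case it is a triple containing $\Theta_j$. Let $\Theta(\sigma,t)$ be the critical portrait formed by $\Theta_0(t)$ and the leaves $\Theta_j$ that it does not contain.

We call $t\in I$ \emph{admissible} if it belongs to $\theta(\Gamma^*)$, or if it is rational and its preperiod exceeds that of every vertex of $\Gamma$. Then Theorem \ref{thm:portrait} applies to $\Theta(\sigma,t)$. We denote the resulting polynomial by $P_{\sigma,t}$, and we mark its critical points by the landing points of $\Theta_0(t),\Theta_1,\dots,\Theta_{d-2}$. It carries $\sigma$.

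The next lemma is the reason for keeping the critical values in $I$ and the cycles outside it. We represent the angle $0$ by $1$.

\begin{lemma}\label{lem:lift}
Suppose that each critical value of $P$ lies on a ray with angle in $I$, or is the landing point of such a ray. Let $1/d\le s<s'\le1$ be the angles of two smooth rays that land together. Then:
\begin{enumerate}
\item for each digit $\kappa$, the rays of angles $(s+\kappa)/d$ and $(s'+\kappa)/d$ are smooth and land together;
\item $s$ and $s'$ cannot both be periodic with orbits contained in $[1/d,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sector that is bounded by the two rays and corresponds to $(s,s')$ contains no critical value, and neither do the two rays. The $d$ branches of $P^{-1}$ are thus defined on this sector, and they extend continuously to its closure. This gives (1).

For (2), suppose the contrary, and choose $\kappa$ so that $(s+\kappa)/d$ is periodic. By (1), the ray of angle $(s'+\kappa)/d$ lands at a periodic point, so this angle is periodic as well. We obtain a pair of the same kind, in the same two finite orbits, whose difference is $(s'-s)/d$. This cannot be repeated indefinitely.
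\end{proof}

\begin{lemma}\label{lem:inV}
Let $\sigma$ be a framing.
\begin{enumerate}
\item If $P$ carries $\sigma$ and $v$ lies on a ray with angle in $I$, then $P\in V$.
\item If $t$ is admissible, then $P_{\sigma,t}$ is a smooth point of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $x_P$ is injective in both situations. This map preserves preperiods. Suppose that $x_P(a)=x_P(a')$ with $a\ne a'$, and that the common preperiod $l$ is minimal. By Lemma \ref{lem:lift} (2) we have $l\ge1$, and by minimality $\pi a=\pi a'$. This vertex $b$ has two preimages, so it belongs to the core.

Two distinct rays with the same image land at $x_P(a)$, hence $x_P(b)$ is a critical value. If $v$ escapes, or has larger preperiod than every vertex, then $x_P(b)\neq v$. In the remaining case $v$ is the landing point of a ray $\theta(b')\in I$, and so are the other critical values. Thus $x_P(b)=x_P(b')$ for a vertex $b'$ outside the core. Since $b$ has preperiod $l-1$, this contradicts minimality.

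Now let $P=P_{\sigma,t}$. By Lemma \ref{lem:dim}, it suffices to find $d-2$ functions that vanish on $V$ near $P$ and have independent differentials. Suppose first that $c_0\notin x_P(\Gamma^*)$, which includes the case $c_0=c_j$. Let $\xi_j$ be the continuation of $P(c_j)$. By Theorem \ref{thm:transv}, the functions $Q(c_j)-\xi_j(Q)$ will do.

Otherwise $c_0=x_P(a)$ for some $a\in\Gamma^*$. Then $t=\theta(\pi a)\in I$, so $a=z_{j,p}$ with $1\leq p\le m_j-2$. We replace the $j$-th function by $Q^{p+1}(c_j)-\xi_0(Q)$, where $\xi_0$ is the continuation of $v$. Since
\[
Q^{p+1}(c_j)-Q(c_0)=O\bigl((Q^p(c_j)-c_0)^2\bigr),
\]
this function has the same differential at $P$ as $Q(c_0)-\xi_0(Q)$. Theorem \ref{thm:transv} applies again, with $c_0$ in place of $c_j$.
\end{proof}

In particular $V$ is non-empty, and each $P_{\sigma,t}$ lies on a single irreducible component.

\subsection{Turning the free critical value}

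\begin{proposition}\label{prop:slide}
The component of $V$ through $P_{\sigma,t}$ does not depend on the admissible angle $t$.
\end{proposition}

\begin{proof}
The set $I\setminus\theta(\Gamma^*)$ is a finite union of open intervals, whose endpoints in $I$ are admissible. Let $L$ be one of them. It is enough to find a component of $V$ that contains $P_{\sigma,t}$ for every admissible $t\in\bar L$.

When $Q\in\bar V$ and $v$ escapes, set $\Phi(Q)=\varphi_Q(v)=\exp(r(Q)+2\pi i\,t(Q))$. Here $r(Q)=dG(Q)$, so $\Phi$ is a proper holomorphic map to the exterior of the unit disk. The same holds on any algebraic curve on which $c_1,\dots,c_{d-2}$ are preperiodic. A ray of $Q$ can fail to be smooth only if a strict iterate of its angle equals $t(Q)$. So all the rays of $\sigma$ are smooth when $t(Q)\in L$.

We shall use the following openness property.

\smallskip
\emph{Suppose that $P\in V$ carries $\sigma$, that the cycles in $x_P(\Gamma)$ are repelling, and that $c_0\notin x_P(\Gamma)$. Then every $Q\in\bar V$ close to $P$ with $t(Q)\in L$ carries $\sigma$.}
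\smallskip

Indeed, by Proposition \ref{prop:rays} (1), the ray $t_j$ of $Q$ lands at the continuation of $P(c_j)$, and this point is $Q(c_j)$. By Proposition \ref{prop:rays} (2), the rays of $\Theta_j$ land close to $c_j$. The only preimage of $Q(c_j)$ there is $c_j$ itself.

\medskip
\noindent\textbf{Step 1.} Leaving the connectedness locus.

Choose an admissible $d$-adic angle $t_0\in L$, and let $C$ be the closure of the component through $P_{\sigma,t_0}$. For this polynomial, the orbit of $v$ ends at the landing point of the ray $0$. By Lemma \ref{lem:lift} (2), this fixed point is not in the image of $\Gamma$. So the orbit of $v$ contains no critical point, and the ray $t_0$ moves holomorphically.

The function $Q\mapsto v-R^{t_0}_Q(0)$ vanishes at $P_{\sigma,t_0}$, and by Lemma \ref{lem:dim} it does not vanish identically on $C$. By Hurwitz's theorem, for small $r>0$ there is a nearby $Q_0\in C$ with $v=R^{t_0}_{Q_0}(r)$. It carries $\sigma$ by the openness property.

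\medskip
\noindent\textbf{Step 2.} Travelling in the escape locus.

Let $t\in\bar L$ be admissible. Choose a path $(r_u,t_u)$, $0\le u<1$, in $(0,\infty)\times L$ that starts at $(r,t_0)$ and tends to $(0,t)$. As $\Phi$ is proper, it lifts to a path $Q_u$ in $C$ starting at $Q_0$. We claim that every $Q_u$ carries $\sigma$.

No $Q_u$ has a parabolic cycle, because each of its critical points is preperiodic or escapes. The rays of $\sigma$ thus land at prerepelling points, and the set of $u$ for which $Q_u$ carries $\sigma$ is closed by Proposition \ref{prop:rays} (2). It is open by Lemma \ref{lem:inV} (1) and the openness property. This proves the claim.

The two rays of $Q_u$ that terminate at $c_0$ cross no ray of $\sigma$, so their angles form the leaf $\Theta_0(t_u)$.

\medskip
\noindent\textbf{Step 3.} Coming back.

Fix $u$. For $Q\in\cP$ near $Q_u$ and $\rho\ge0$, set
\[
\Psi_\rho(Q)=\Bigl(\varphi_Q(v)-\Phi(Q_u),\ Q(c_1)-R^{t_1}_Q(\rho),\ \dots,\ Q(c_{d-2})-R^{t_{d-2}}_Q(\rho)\Bigr)\in\C^{d-1}.
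\]
The zeros of $\Psi_0$ lie in a fiber of $\Phi$ on a curve where $c_1,\dots,c_{d-2}$ are preperiodic. Hence $Q_u$ is an isolated zero, and $\Psi_\rho$ has a zero $Q_{u,\rho}$ that tends to $Q_u$ as $\rho\to0$.

For $\rho>0$, all the critical points of $Q_{u,\rho}$ escape, and its critical values lie on the distinct rays $t_u,t_1,\dots,t_{d-2}$. Lift the part of each of these rays that lies above the critical value. For small $\rho$ these lifts are close to those of $Q_u$, so the two rays of each leaf of $\Theta(\sigma,t_u)$ terminate at the corresponding critical point.

Now let $u\to1$, and let $\rho\to0$ fast enough. Theorem \ref{thm:portrait} (2) shows that $Q_{u,\rho}$, and hence $Q_u$, converges to $P_{\sigma,t}$ as a polynomial. The markings converge too, by Proposition \ref{prop:rays} (2). Therefore $P_{\sigma,t}\in C$.
\end{proof}

\subsection{Changing the leaves}

\begin{proposition}\label{prop:leaves}
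The component of $V$ through $P_{\sigma,t}$ depends only on the labeling $\eps$ underlying $\sigma$. We denote it by $C(\eps)$.
\end{proposition}

\begin{proof}
Suppose that $\Theta_j$ bounds $\Omega_\sigma$, so that $\Theta_0(t_j)$ is a triple. Replacing $\Theta_j$ by another pair from this triple gives a framing $\sigma'$ with $P_{\sigma',t_j}=P_{\sigma,t_j}$. We call this operation a \emph{pivot}. By Proposition \ref{prop:slide}, pivots preserve the component. So it suffices to prove the following statement, which is a variant of the classical transitivity of Hurwitz moves.

\smallskip
\emph{For a covering of circles of degree $e\ge2$, any two families of unlinked leaves over the same $e-2$ distinct angles are related by pivots.}
\smallskip

We argue by induction, the case $e=2$ being empty. Let $\lambda$ be the leaf over the last angle $s$. It cuts the circle into two arcs, and we let $A$ be the one that meets the region $\Omega$ of degree $2$. Gluing the endpoints of $A$ gives a covering of some degree $e'$ with $2\le e'<e$, which carries $e'-2$ of the leaves. Pivots for this covering are pivots for the original one.

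Let $p$ be the initial point of $A$, and let $p^+$ be the next preimage of $s$. By $(\ast)$, the $e'-2$ leaves can be repositioned in the glued circle so as to be unlinked with $\{p,p^+\}$. By induction, this can be done by pivots. Then $\lambda$ bounds $\Omega$ and $p^+\in\Omega$, and one more pivot replaces $\lambda$ by $\{p,p^+\}$.

The new arc $A$ starts at $p^+$ and has degree $e-1$. Repeating the procedure therefore advances $\lambda$ by one preimage at a time. So we can bring $\lambda$ to a prescribed pair of consecutive preimages. All the other leaves then lie in $A$, and the induction hypothesis finishes the proof.
\end{proof}

\subsection{Changing the digits}
We call a labeling \emph{guarded} if $\eps(z_{j,2})=1$ for all $j$. Equivalently, all the angles $t_j$ lie in $I'$.

\begin{theorem}\label{thm:guarded}
All guarded labelings $\eps$ have the same component $C(\eps)$.
\end{theorem}

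We work on one chain at a time, and we write $z_i$, $\eps_i$, $\theta_i$ and $m$ for $z_{j,i}$, $\eps(z_{j,i})$, $\theta(z_{j,i})$ and $m_j$. The basic operation is the following.

Let $\eps$ be a labeling with $\eps_2\ne0$. Let $2\le p\le m-4$ be such that $\eps_{p+1}=0$, and let $\kappa\ne\eps_p$ be a digit. The angle $t=\theta_{p+1}$ is admissible. Set
\[
\lambda=\Bigl\{\frac{t+\eps_p}d,\ \frac{t+\kappa}d\Bigr\},
\]
and choose a framing $\sigma$ over $\eps$ whose leaves are unlinked with $\lambda$. Such framings exist by $(\ast)$. We have $\Theta_0(t)=\lambda$, so $x_P(z_p)=c_0$ for $P=P_{\sigma,t}$. The ray of angle $\theta_p'=(t+\kappa)/d$ thus also lands at $x_P(z_p)$.

The points $x_P(z_i)$ with $1\le i<p$ are not critical. Pulling this ray back along the chain gives well-defined angles $\theta'_{p-1},\dots,\theta_1'$, and then a leaf $\Theta_j'$ whose rays land at $c_j$. Let $\eps'$ denote the resulting digits. They agree with $\eps$ outside $z_1,\dots,z_p$, and $\eps_p'=\kappa$. We say that $\eps'$ is obtained by a \emph{flip} at $p$.

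\begin{lemma}\label{lem:flip}
If $\theta_2'>1/d$, then $\eps'$ is a labeling and $C(\eps')=C(\eps)$.
\end{lemma}

\begin{proof}
The rays $\theta_2$ and $\theta_2'$ land together and $\theta_1=\theta_2/d$. So $\theta_1'=\theta_2'/d$ by Lemma \ref{lem:lift} (1), that is, $\eps'_1=0$. The leaves $\lambda$, $\Theta_j'$ and $\Theta_{i}$ for $i\ne j$ land at distinct points, hence are unlinked. We obtain a framing $\sigma'$ over $\eps'$, and $P_{\sigma',t}=P$ by the uniqueness in Theorem \ref{thm:portrait}.
\end{proof}

Taking $p=2$, we see that the following operation preserves the component.
\begin{itemize}
\item[$(\dagger)$] If $\eps_3=0$, change $\eps_2$ from $1$ to $2$, or from $2$ to $1$, and leave every other digit unchanged.
\end{itemize}

For larger $p$ we have no control over the digits between $z_2$ and $z_p$. We can nevertheless control $\theta_2'$ by choosing the framing well.

\begin{lemma}\label{lem:guard}
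Let $\eps$ be guarded, and let $3\le p\le m-4$ be such that $\eps_{p+1}=\eps_{p+2}=0$. Let $\kappa\neq\eps_p$ be a digit such that the pair $\{\eps_p,\kappa\}$ either equals $\{1,2\}$ or does not contain $2$. Then there is a guarded labeling $\eps'$ such that $\eps'_p=\kappa$, $\eps'$ agrees with $\eps$ outside $z_3,\dots,z_p$, and $C(\eps')=C(\eps)$.
\end{lemma}

\begin{proof}
We have $t=\theta_{p+1}<1/d^2<\theta_1$. Put $s=t$ if $\{\eps_p,\kappa\}=\{1,2\}$, and $s=\theta_1$ otherwise. Consider the arc
\[
A=\Bigl(\frac{s+1}d,\ \frac{s+2}d\Bigr)\subset\Bigl(\frac1d,1\Bigr).
\]
An angle $(u+\eta)/d$, with $0<u<1$ and $\eta$ a digit, lies in $A$ exactly when
\begin{equation}\label{eq:arc}
\eta=1\text{ and }u>s,\qquad\text{or}\qquad \eta=2\text{ and }u<s .
\end{equation}

We first arrange that $\theta_2\in A$. Note that $\theta_3\ne s$, since $\theta$ is injective. If $\theta_3>s$ there is nothing to do. If $\theta_3<s$, then $\eps_3=0$, and we use $(\dagger)$ to change $\eps_2$ to $2$. This increases $\theta_1$ and leaves $t$ and $\theta_3$ unchanged. With the updated $s$ and $A$ we still have $\theta_3<s$, so $\theta_2\in A$.

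Next we choose $\sigma$ so that $\partial A$ is a leaf of $\Theta(\sigma,t)$. If $s=t$, then $\partial A=\lambda$ and any choice works. If $s=\theta_1$, then by \eqref{eq:arc} the only preimage of $t$ in $A$ has digit $2$, so $\partial A$ and $\lambda$ are unlinked. We take $\Theta_j=\partial A$ and find the other leaves by $(\ast)$.

Now flip at $p$. The two rays of $\partial A$ land at $c_0=x_P(z_p)$ or at $c_j$, and this point is different from $x_P(z_2)$. Since $\theta_2\in A$, the point $x_P(z_2)$ lies in the open sector that these rays cut off along $A$. Every ray landing at it has its angle in $A$. Thus $\theta_2'\in A$, and Lemma \ref{lem:flip} applies.

By \eqref{eq:arc}, either $\eps_2'=1$, or $\eps_2'=2$ and $\theta_3'<s<1/d$. In the second case $\eps_3'=0$, and $(\dagger)$ restores the digit $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:guarded}]
We have $\eps_{m-2}=\eps_{m-3}=0$. Apply Lemma \ref{lem:guard} for $p=m-4,m-5,\dots,3$ in turn, so as to make $\eps_p=0$. A digit other than $2$ is changed to $0$ directly, and the digit $2$ is changed first to $1$ and then to $0$. Each step leaves the later digits and the other chains as they are.

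After doing this on every chain, we reach the labeling whose digits on $z_{j,1},\dots,z_{j,m_j-2}$ are $0,1,0,\dots,0$ for all $j$. This labeling does not depend on $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to bring an arbitrary component within reach of Theorem \ref{thm:guarded}. We do this for curves, and then deduce the general case.

\subsection{A trapping neighborhood}
Let $k=d-2$. We keep the set $\Delta$ and its angles $\theta$ from \S\ref{sec:label}.

\begin{lemma}\label{lem:trap}
There exist a point $(P_*,x_*)\in S_\Delta$ with $P_*$ strictly PCF, and a neighborhood $U$ of this point, such that the following hold for every $(P,x)\in U$ with connected Julia set:
\begin{enumerate}
\item for each $a\in\Delta$, the ray $\theta(a)$ lands at $x(a)$;
\item every ray that lands at a critical value has its angle in $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
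Choose $d-1$ distinct $d$-adic angles $s_0,\dots,s_{d-2}\in I'$ with the same preperiod, and unlinked leaves over them. Let $P_*$ be the polynomial given by Theorem \ref{thm:portrait}, and let $\beta$ be the landing point of its ray $0$.

Any other ray landing at $\beta$ would be fixed, so its angle would lie in $[1/d,1)$. This is excluded by Lemma \ref{lem:lift} (2). Hence only $d$-adic rays land on the grand orbit of $\beta$, which contains all the critical points. The orbits of the critical values avoid the critical points, since the latter have larger preperiod. So $s_i$ is the only ray landing at the $i$-th critical value $v_i$.

Let $x_*(a)$ be the landing point of the ray $\theta(a)$, for $a\in\Delta$. These points lie outside the grand orbit of $\beta$, so none of them is critical. The map $x_*$ is injective on periodic vertices by Lemma \ref{lem:lift} (2), hence on all of $\Delta$ by induction on the preperiod. Thus $(P_*,x_*)\in S_\Delta$, and (1) holds nearby by Proposition \ref{prop:rays}.

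The polynomial $P_*$ is an expanding Markov map of its Hubbard tree \cite{Po}. The images of any arc of the tree therefore cover infinitely many cycles. So the arc $(v_i,\beta)$ contains preperiodic points $y$ that are arbitrarily close to $v_i$ and lie outside the grand orbit of $\beta$. Two rational rays landing at such a point $y$ separate $v_i$ from $\beta$. The landing map of $P_*$ is continuous and sends only $s_i$ to $v_i$, so their angles tend to $s_i$ as $y\to v_i$. For $y$ close enough, these rays cut off a sector that contains $v_i$ and whose angles all lie in $I'$. By Proposition \ref{prop:rays} this configuration persists near $P_*$, which gives (2).
\end{proof}

\subsection{The case of curves}
Let $k=d-2$. When all $m_j\ge6$, we know from Lemmas \ref{lem:dim} and \ref{lem:inV} that $V(\Gamma(m))$ is a non-empty curve. Suppose that Theorem \ref{thm:main} fails. Then there are graphs $\Gamma_n=\Gamma(m^n)$ with $\min_jm_j^n\to\infty$, and distinct components $W_n\ne W_n'$ of $V(\Gamma_n)$. These components are defined over $\bar\Q$.

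Let $E_n$ be the set of strictly PCF polynomials in $V(\Gamma_n)$ for which $v$ has larger preperiod than every vertex of $\Gamma_n$. It is a Galois invariant set of algebraic points. By Lemma \ref{lem:extend}, it meets every component in an infinite set. For $P\in E_n$, the pair $(P,x_P|_\Delta)$ belongs to $S_\Delta$.

There are countably many proper subvarieties of $\cP\times\cP$ over $\bar\Q$. By Proposition \ref{prop:generic}, we can thus choose $P_n\in W_n\cap E_n$ and $P_n'\in W_n'\cap E_n$ so that the sequence $(P_n,P_n')$ is generic. Its lift to $S_\Delta\times S_\Delta$, which is irreducible by Proposition \ref{prop:marking}, is generic too. Theorem \ref{thm:equi} gives, for large $n$, a single automorphism $\tau$ of $\bar\Q$ such that the lifts of $\tau P_n$ and of $\tau P_n'$ both lie in $U$.

Let $P$ be either of these two polynomials. By Lemma \ref{lem:trap} (1), the ray $\theta(a)$ lands at $x_P(a)$ for $a\in\Delta$. Since $P\in E_n$, its critical points are simple and lie outside $x_P(\Gamma_n^*)$. Pulling these rays back along the chains gives angles for all the vertices of $\Gamma_n^*$, and unlinked leaves landing at $c_1,\dots,c_{d-2}$. By Lemma \ref{lem:trap} (2), they form a framing $\sigma$ over a guarded labeling.

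Let $t$ be the angle of a ray landing at $v$. It lies in $I'$ and is admissible. Its two preimages landing at $c_0$ are unlinked with the leaves of $\sigma$, so they form $\Theta_0(t)$. Hence $P=P_{\sigma,t}$.

By Theorem \ref{thm:guarded}, the polynomials $\tau P_n$ and $\tau P_n'$ are therefore smooth points of $V(\Gamma_n)$ lying on the same component. So $\tau W_n=\tau W_n'$, and $W_n=W_n'$. This contradiction proves Theorem \ref{thm:main} for $k=d-2$. \qed

\subsection{Higher dimension}
We argue by descending induction on $k$. Let $k<d-2$, and add to the core the vertex $b_{k+1}=b_1$. Let $M\ge6$ be a bound for this new core, and let $\Gamma=\Gamma(m)$ with all $m_j\ge M$.

Let $W$ and $W'$ be components of $V(\Gamma)$. Let $\Gamma^+$ be obtained from $\Gamma$ by attaching to $b_1$ a chain of length $n\ge M$ for $c_{k+1}$. By Lemma \ref{lem:extend}, we can choose $n$ so that $V(\Gamma^+)$ meets both $W$ and $W'$. Locally, $V(\Gamma^+)$ is cut out in $V(\Gamma)$ by one equation, and it is irreducible by induction. Comparing dimensions, we get $V(\Gamma^+)\subset W\cap W'$.

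Attach further long chains to $b_1$, so as to obtain a graph with $d-2$ chains. Take a polynomial $P_{\sigma,t}$ for this graph, with $t$ a $d$-adic admissible angle. It belongs to $V(\Gamma^+)$, which shows in particular that $V(\Gamma)$ is non-empty. Its critical points are simple, and the orbits of its critical values avoid them. By Theorem \ref{thm:transv} it is a smooth point of $V(\Gamma)$. Hence $W=W'$. \qed

\subsection{Proof of Corollary \ref{cor:curves}}
The map from $\cP$ to the moduli space of critically marked polynomials is finite, surjective and defined over $\Q$. By Theorem \ref{thm:main}, the image $C$ of the closure of $V(\Gamma(m))$ is an irreducible curve defined over $\Q$. It is special by Lemma \ref{lem:extend}.

Outside a countable subset of $C$, the point $c_0$ has an infinite orbit, and there is no symmetry by Lemma \ref{lem:nosym}. So the dynamical graph of $C$ is $\widehat\Gamma(m)$. Conversely, if an irreducible curve has this graph, then all but countably many of its points lie in the image of $V(\Gamma(m))$. That curve is therefore equal to $C$. \qed

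\end{document}
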